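# An elementary proof of Yoshida's simplicity criterion for multispinal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida proved that the universal C\*-algebra of a multispinal group with amenable groupoid of germs is simple if and only if a certain finite matrix is invertible. We give a short proof directly from the defining relations. It uses no groupoid C\*-algebras, no amenability, no KMS theory and no earlier simplicity theorem. The main observation is that every polynomial of degree zero in the generators falls into a finite-dimensional subalgebra once any one of infinitely many mutually orthogonal projections is cut away.

## 1. Introduction

### The theorem

Let $X=Y\sqcup Z$ be a finite alphabet with $Y$ and $Z$ nonempty. Write $X^*$ and $X^\omega$ for the sets of finite and infinite words. Let $A$ and $B$ be finite groups, with $B$ acting freely on $X$. Fix homomorphisms $\Psi_y\colon A\to B$ for $y\in Y$ and automorphisms $\Psi_z\colon A\to A$ for $z\in Z$. Put
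$$W=Z^*Y=\{z_1\cdots z_ky : k\ge 0,\ z_i\in Z,\ y\in Y\},$$
and for $w=z_1\cdots z_ky\in W$ put
$$\Psi_w=\Psi_y\circ\Psi_{z_k}\circ\cdots\circ\Psi_{z_1}\colon A\to B .$$
Assume that $\bigcap_{w\in W}\ker\Psi_w=\{1\}$. Then
$$a(x\xi)=x\,\Psi_x(a)(\xi),\qquad b(x\xi)=b(x)\,\xi\qquad(x\in X,\ \xi\in X^\omega)$$
define faithful actions of $A$ and $B$ on $X^\omega$. The group $G\subset\operatorname{Homeo}(X^\omega)$ that they generate is the *multispinal group* $G(A,B,\Psi)$. For $g\in G$ and $u\in X^*$, the word $g(u)$ of length $|u|$ and the *section* $g|_u\in G$ are defined by $g(u\xi)=g(u)\,g|_u(\xi)$.

Let $\mathcal O=\mathcal O_{G_{\max}}$ be the universal C\*-algebra generated by a unitary representation of $G$ and isometries $S_x$, $x\in X$, subject to
$$\sum_{x\in X}S_xS_x^*=1,\qquad gS_x=S_{g(x)}\,g|_x .$$
It contains the group algebra $C^*(A)=\mathbb CA$, as we check in Section 2.

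Let $\mu$ be the uniform Bernoulli measure on $X^\omega$, and let $\psi=\psi_{\max}$ be the canonical KMS state on $\mathcal O$ [LRRW, Y]. We use only its defining values on $A$:
$$\psi(a)=\mu\{\xi\in X^\omega: a(\xi)=\xi\}.$$
Finally, extend each $\Psi_w$ linearly to a $*$-homomorphism $\mathbb CA\to\mathbb CB$, and put
$$K=\{f\in\mathbb CA:\Psi_w(f)=0\text{ for all }w\in W\}.$$

**Theorem.** *For every multispinal group the following are equivalent.*

- (i) *The restriction of $\psi$ to $C^*(A)$ is faithful.*
- (ii) *The matrix $[\psi(a_1^{-1}a_2)]_{a_1,a_2\in A}$ is invertible.*
- (iii) *$\mathcal O$ is simple.*
- (iv) *$K=0$.*

### Previous proofs

Clark, Exel, Pardo, Sims and Starling [CEPSS] proved that $\mathcal O$ is simple for the Grigorchuk group. Farsi, Larsen, Packer and Thiem [FLPT] later extended their method to a family of Šunić groups. Steinberg and Szakács [SS, §7] introduced multispinal groups and proved that (iv) characterizes simplicity of the algebraic analogue of $\mathcal O$.

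The equivalence of (i)–(iii) is the main theorem of Yoshida [Y], who assumed that the groupoid of germs $\mathcal G$ is amenable. He also related these conditions to (iv). His proof identifies $\mathcal O$ with $C_r^*(\mathcal G)$ and then compares the regular representations, case by case, with a simple quotient constructed by Nekrashevych [N1, N2].

The shortest previous route that I know is through the theorem of Gardella, Nekrashevych, Steinberg and Vdovina [GNSV]: for any contracting self-similar group, $\mathcal O$ is simple if and only if its algebraic analogue is. They also note that amenability is automatic for these groups. Their compactness argument is short, but obtaining Yoshida's theorem from it requires four further results:

1. the isomorphism $\mathcal O\cong C^*(\mathcal G)$ [N2];
2. the equality $C^*(\mathcal G)=C_r^*(\mathcal G)$, from the theory of amenable non-Hausdorff groupoids;
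3. simplicity of the quotient of $C_r^*(\mathcal G)$ by its singular ideal [KM];
4. the algebraic criterion of [SS].

The more general criteria in [BGHL, H1, H2] also proceed through the singular ideal of a groupoid C\*-algebra.

### What is new

The statement is known, and the contribution is the proof. It needs none of the results 1–4 and no lemma of [Y]. The new step is Lemma 1, which computes the *universal* norm of a degree-zero polynomial inside finite-dimensional subalgebras. This makes it unnecessary to introduce a reduced algebra or a singular ideal. The lemma uses the multispinal structure, so we do not reprove [GNSV] for general contracting groups.

Apart from the simplicity of matrix algebras, we use three textbook facts:

- an injective $*$-homomorphism of C\*-algebras is isometric;
- averaging over a circle action gives a faithful conditional expectation;
- an element at distance less than $1$ from the identity is invertible.

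The other ideas are familiar, and we prove everything we use. The averaging in Lemma 1 is a Følner-type device. Compression along words of $W$ appears in [Y], following [SS]. Lemma 3 is Cuntz's aperiodic-word argument [C]; see [N1] for a direct simplicity proof for Nekrashevych's quotient.

## 2. The relations

For $u=x_1\cdots x_n$ write $S_u=S_{x_1}\cdots S_{x_n}$. Then $\sum_{u\in X^n}S_uS_u^*=1$, and $S_u^*S_v=0$ unless one of $u,v$ is a prefix of the other. Also $gS_u=S_{g(u)}g|_u$. In particular,
$$fS_w=S_w\Psi_w(f)\quad(f\in\mathbb CA,\ w\in W),\qquad b=\sum_{x\in X}S_{b(x)}S_x^*\quad(b\in B).\tag{1}$$

**The algebras $\mathbb CA$ and $\mathbb CB$ embed in $\mathcal O$.** Fix $z\in Z$, and let $\Gamma$ be the set of germs at $zzz\cdots$ of continuous maps $X^\omega\to X^\omega$. The group $G$ and the maps $\xi\mapsto x\xi$ act on $\Gamma$ by composition on the left. The latter act by injections whose ranges partition $\Gamma$, so we obtain a representation of $\mathcal O$ on $\ell^2(\Gamma)$.

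Distinct elements of $A$ have distinct germs, because $a(z^n\xi)=z^n\,\Psi_z^n(a)(\xi)$ and $\Psi_z$ is injective. Thus the vectors $a\delta_{\mathrm{id}}$, $a\in A$, are orthonormal, and $\mathbb CA$ embeds. The algebra $\mathbb CB$ embeds because, for fixed $x$, the elements $bS_x=S_{b(x)}$ are linearly independent by freeness.

**Sections.** Put $N=A\cup B$, and let $w$ be a nonempty word. For $b\in B$ we have $b|_w=1$. For $a\in A$, the section $a|_w$ lies in $A$ if $w\in Z^*$, lies in $B$ if $w\in W$, and equals $1$ otherwise. Hence $N$ is closed under taking sections, and
$$g|_w\in A\qquad\text{for all } g\in N\text{ and all nonempty } w\notin W.\tag{2}$$

If $g,h\in N$ and $x\in X$, then $(gh)|_x=g|_{h(x)}\,h|_x$ lies in $N$: either $gh\in A$, or one of the two sections on the right is trivial. By induction, if $g$ is a product of $2^k$ elements of $N$, then $g|_w\in N$ whenever $|w|\ge k$. (This is the contraction property of [SS, §7].)

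**Polynomials.** By the relations, the monomials $S_ugS_v^*$ span a dense $*$-subalgebra $\mathcal P$ of $\mathcal O$. Those with $|u|=|v|$ span a $*$-subalgebra $\mathcal P_0$, whose closure we call $\mathcal F$. We have
$$S_ugS_v^*=\sum_{w\in X^k}S_{u\,g(w)}\;g|_w\;S_{vw}^*\qquad(k\ge0).$$
Therefore *every element of $\mathcal P$ is a linear combination of monomials with $g\in N$. For an element of $\mathcal P_0$ we may also take all the words $u,v$ to have one common length.*

Averaging over the circle action $g\mapsto g$, $S_x\mapsto\lambda S_x$ ($|\lambda|=1$) gives a faithful conditional expectation $E\colon\mathcal O\to\mathcal F$. It kills the monomials with $|u|\ne|v|$.

The algebra $\mathcal F$ contains the finite-dimensional unital C\*-subalgebras
$$\mathcal M_n=\operatorname{span}\{S_uS_v^*:u,v\in X^n\},\qquad \mathcal F_n=\operatorname{span}\{S_uaS_v^*:u,v\in X^n,\ a\in A\}.$$
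Each $\mathcal M_n$ is a full matrix algebra, and $B\subset\mathcal M_1$ by (1).

## 3. Proof that (iv) implies (iii)

The algebras $\mathcal F_n$ need not be nested. Nevertheless, they detect the ideals of $\mathcal F$.

**Lemma 1.** *If $J$ is a closed ideal of $\mathcal F$ and $J\cap\mathcal F_n=0$ for all $n$, then $J=0$.*

*Proof.* The quotient map $q\colon\mathcal F\to\mathcal F/J$ is injective, hence isometric, on each $\mathcal F_n$. Let $T\in\mathcal P_0$, and write it as a linear combination of monomials $S_ugS_v^*$ with $g\in N$ and $u,v\in X^n$. For $k\ge1$ put
$$p_k=\sum_{v\in X^n}\ \sum_{w\in X^k\cap W}S_{vw}S_{vw}^* .$$
No word of $W$ is a proper prefix of another, so the $p_k$ are mutually orthogonal projections. By (2), each monomial of $T$ satisfies
$$S_ugS_v^*\,(1-p_k)=\sum_{w\in X^k\setminus W}S_{u\,g(w)}\;g|_w\;S_{vw}^*\ \in\ \mathcal F_{n+k}.$$
Hence $\|T(1-p_k)\|=\|q(T(1-p_k))\|\le\|q(T)\|$ for every $k$. Since $p_1+\dots+p_m$ is a projection, the identity
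$$T=\frac1m\sum_{k=1}^mT(1-p_k)+\frac1m\,T(p_1+\dots+p_m)$$
gives $\|T\|\le\|q(T)\|+\|T\|/m$. Letting $m\to\infty$ shows that $q$ is isometric on $\mathcal P_0$, and therefore on $\mathcal F$. ∎

**Lemma 2.** *If $K=0$, then $\mathcal F$ is simple.*

*Proof.* Let $J$ be a proper closed ideal of $\mathcal F$. Each $\mathcal M_m$ is simple and contains $1$, so $J\cap\mathcal M_m=0$. Suppose that
$$T=\sum_{u,v\in X^n}S_uf_{uv}S_v^*\in J,\qquad f_{uv}\in\mathbb CA .$$
For $u,v\in X^n$ and $w\in W$, (1) gives
$$(S_{uw}S_{uw}^*)\,T\,(S_{vw}S_{vw}^*)=S_{uw}\,\Psi_w(f_{uv})\,S_{vw}^*\ \in\ J\cap\mathcal M_{n+|w|+1}=0 .$$
Thus $\Psi_w(f_{uv})=0$ for all $w\in W$, so $f_{uv}\in K=0$. Hence $J\cap\mathcal F_n=0$ for all $n$, and $J=0$ by Lemma 1. ∎

**Lemma 3.** *If $\mathcal F$ is simple, then so is $\mathcal O$.*

*Proof.* Let $I$ be a nonzero closed ideal of $\mathcal O$. Since $E$ is a faithful conditional expectation, $E(I)$ is a nonzero algebraic ideal of $\mathcal F$. It is therefore dense, so it contains an invertible element, and hence it contains $1$. Choose $R\in I$ with $E(R)=1$ and $Q\in\mathcal P$ with $\|R-Q\|<1/2$. Then $T=Q-E(Q)$ satisfies
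$$\|R-1-T\|<1,$$
and $T$ is a linear combination of monomials $S_ugS_v^*$ with $g\in N$ and $|u|\neq|v|$.

Fix $y\in Y$ and $z\in Z$. Put $t=y^Lz$, where $L\ge\max(|u|,|v|)+2$ for all these monomials. We claim that each of them satisfies
$$S_t^*\,(S_ugS_v^*)\,S_t=0 .$$
By taking adjoints we may assume $|u|<|v|$. Since $g|_{yy}=1$, the product $S_ugS_v^*S_t$ is either $0$ or $S_s$, where
$$s=u\;g(yy)\;y^{L-|v|-2}\,z .$$
The word $s$ is shorter than $t$ and ends in $z$, so neither of $s,t$ is a prefix of the other. Thus $S_t^*S_s=0$, which proves the claim.

It follows that $S_t^*TS_t=0$, so $\|S_t^*RS_t-1\|<1$. Hence $I$ contains an invertible element, and $I=\mathcal O$. ∎

Lemmas 2 and 3 show that (iv) implies (iii).

## 4. The remaining implications

**(iii) implies (iv).** Let $\Omega\subset X^\omega$ be the nonempty set of words with infinitely many letters in $Y$. It is invariant under adding or deleting a first letter. It is also $G$-invariant, because an element of $N$ changes at most one letter of a word. So there is a unital representation $\pi$ of $\mathcal O$ on $\ell^2(\Omega)$ with
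$$\pi(g)\delta_\xi=\delta_{g(\xi)},\qquad \pi(S_x)\delta_\xi=\delta_{x\xi}.$$
Let $f\in K$. By (1), $fS_w=0$ for all $w\in W$. Every word of $\Omega$ has a prefix in $W$, so $\pi(f)=0$. If $\mathcal O$ is simple, then $\pi$ is injective, and $f=0$.

**(i), (ii) and (iv) are equivalent.** The cylinders $wX^\omega$, $w\in W$, partition the complement of the $\mu$-null set $Z^\omega$. Since $B$ acts freely, an element $a\in A$ fixes every point of $wX^\omega$ if $\Psi_w(a)=1$, and fixes no point of it otherwise. Let $\tau\colon\mathbb CB\to\mathbb C$ be the coefficient of the identity. Then
$$\psi(a)=\sum_{w\in W}|X|^{-|w|}\,\tau(\Psi_w(a)).$$
For $f=\sum_{a\in A}c_aa$, linearity now gives
$$\sum_{a_1,a_2\in A}\overline{c_{a_1}}\,c_{a_2}\,\psi(a_1^{-1}a_2)\;=\;\psi(f^*f)\;=\;\sum_{w\in W}|X|^{-|w|}\,\|\Psi_w(f)\|_{\ell^2(B)}^2 .$$
Each of (ii), (i) and (iv) says that this positive semidefinite form is positive definite. This completes the proof of the theorem. ∎

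**Example.** For the Grigorchuk group, $A=(\mathbb Z/2)^2$ and $B=\mathbb Z/2$, and the maps $\Psi_w$ are the three surjections $A\to B$. Every character of $A$ factors through one of them, so every character vanishes on $K$. Hence $K=0$ and $\mathcal O$ is simple, as first proved in [CEPSS, Theorem 5.22].
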